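\documentclass[10pt]{iopart}
\usepackage{amssymb}

\newcommand{\sign}{\mathrm{sign}}
\newcommand{\av}[1]{\left<#1\right>}

\begin{document}
\title{Measuring the dependence between distant nodal patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly the nodal patterns of a planar Gaussian random wave in two discs of radius $L$, a distance $R$ apart, depend on each other. The pattern may consist of the avoided intersections, the signs on a lattice, or the full nodal topology. Put $s=2L^2/(\pi R)$. For $s=o(\log L)$ the mutual information of the two patterns is asymptotic to $-\log E(s)$, where $E(s)$ is the Fredholm determinant of the sine kernel. For larger $s$ it is of order $s\log L$. In particular, the patterns are asymptotically independent precisely when $L\ll\sqrt R$. We also show that the avoided intersections in a disc have entropy of order $L\log L$, and that those outside any bounded region determine the wave.
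\end{abstract}

\section{Introduction}

Berry's random wave \cite{Ber77} is the standard model of a chaotic eigenfunction, and the statistics of its nodal domains serve as a signature of chaos \cite{Blu02}. It is the centred Gaussian field $\phi$ on the plane with $\av{\phi(x)\phi(y)}=J_0(|x-y|)$. Its nodal lines avoid each other near saddle points, and the sign of $\phi$ at a saddle decides which two regions are joined there. Bogomolny and Schmit \cite{Bog02} replaced these signs by independent coin tosses and arrived at critical percolation. Foltin \cite{Fol03} showed by a Wick expansion that the signs are not independent: the density of saddles, weighted by their signs, has the correlation function $J_0(r)/(72\pi^3)$ at large distances.

A two-point function does not tell how much dependence accumulates over whole regions. Bogomolny and Schmit \cite{Bog07} argued from the Harris criterion that the correlations do not change the critical exponents. Nazarov and Sodin \cite{NS20} proved approximate independence for a sparse set of very narrow avoided intersections of a random spherical harmonic. For topological events in two boxes of size $L$ at distance $R$, the covariance formula of Beliaev, Muirhead and Rivera \cite{BMR20}, which extends \cite{RV19}, bounds the covariance by $CL^4/\sqrt R$. This gives independence for $L\ll R^{1/8}$. Muirhead \cite{Mui23} obtained a bound that is uniform in $L$, for increasing events and with a shift of the level. These results bound the dependence from above only.

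In this article we compute it. The field on any disc determines $\phi$ by analyticity, so we must say what is observed. Fix a mesh $0<a<\pi$ and the cells $Q_v=v+[0,a)^2$, $v\in a\mathbb{Z}^2$. We consider three records of a cell:
\begin{itemize}
\item $\chi_v$, the number of saddles in $Q_v$ with $\phi>0$ minus the number with $\phi<0$;
\item $\sigma_v=\sign\,\phi(v)$, the variable on which the Potts representation of \cite{Fol03} is built;
\item $\tau_v$, which consists of $\sigma_v$, the number of zeros on each side of $Q_v$, and the pairing of these zeros by nodal arcs inside $Q_v$.
\end{itemize}
A cell has lowest Dirichlet eigenvalue $2\pi^2/a^2>1$ and so contains no closed nodal line. Hence the $\tau_v$ determine the number and the connectivity of the nodal domains in any finite union of cells. The \textit{pattern} of a disc $D$ is the family $(X_v)_{v\in D}$, where $X_v$ is $\chi_v$, $\sigma_v$, $\tau_v$ or the pair $(\chi_v,\tau_v)$. All our results hold for each of the four choices.

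Let $I$ be the mutual information, in natural units, of the patterns of two discs of radius $L$ whose centres $z,z'$ are at distance $R\ge2L$. Put
\begin{equation}\label{defs}
s=\frac{2L^2}{\pi R},\qquad E(s)=\det(1-K_s),
\end{equation}
where $K_s$ is the operator on $L^2[0,s]$ with kernel $\sin\pi(x-y)/(\pi(x-y))$. Thus $s$ is the Fresnel number of the two discs, and $E(s)$ is the gap probability of the Gaussian unitary ensemble. Our main result is the following.

\textit{Let $L\to\infty$ with $\log R=o(L)$. Then}
\begin{equation}\label{main}
I=-(1+o(1))\log E(s)\qquad\textrm{if }s=o(\log L).
\end{equation}
\textit{For each fixed $b>0$ there are $c,C>0$ such that, for large $L$,}
\begin{equation}\label{large}
c\,s\log L\le I\le C\,s\log L\qquad\textrm{if }s\ge b\log L.
\end{equation}
\textit{The entropy $H$ of the pattern of a single disc satisfies}
\begin{equation}\label{entropy}
c\,L\log L\le H\le C\,L\log L.
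\end{equation}

The asymptotic form (\ref{main}) depends neither on the mesh nor on the type of pattern. It interpolates between $I\sim s$ for small $s$ and $I\sim\pi^2s^2/8$ for large $s$. We will also see that the two patterns are asymptotically independent in total variation if and only if $L^2/R\to0$. For comparison, independent avoided intersections would give $I=0$ and $H\asymp L^2$.

The proof shows that the pattern of a disc carries essentially the same information as the partial waves of angular momentum up to $L$. Several ingredients are borrowed. Splitting a sign into a linear part and a remainder goes back to Bussgang \cite{Bus52}. The use of stability under small perturbations follows \cite{NSV07,NS09}. The description of two distant apertures by prolate spheroidal functions is classical in optics \cite{SP61,BG61}.

Below, $c$ and $C$ are positive constants that may depend on $a$, $b$ and a fixed parameter $\varepsilon$. We prove lower bounds using only the $\chi_v$ or only the $\sigma_v$, and upper bounds for the pair $(\chi_v,\tau_v)$. This covers all four choices.

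\section{Recovering the wave from its avoided intersections}

In this section $X_v$ is $\chi_v$ or $\sigma_v$. In both cases
\begin{equation}\label{split}
\fl X_v=\int\phi(v+y)\,\mu(\rmd y)+\omega_v,\qquad
|\av{\omega_v\omega_{v'}}|\le C(1+|v-v'|)^{-3/2}.
\end{equation}
For $\sigma_v$ we take $\mu=\sqrt{2/\pi}\,\delta_0$. The covariance of the remainder is then $(2/\pi)(\arcsin J_0-J_0)$. For $\chi_v$ we take $\mu$ to be $\kappa$ times Lebesgue measure on $Q_0$, with $\kappa^2=1/(72\pi^3)$. This is a rigorous form of Foltin's result, proved in \ref{average}.

Write $\phi(x)=W(\rme^{\rmi k\cdot x})$ with $k=(\cos\theta,\sin\theta)$. Here $W$ is the complex-linear Gaussian isometry on $L^2(\rmd\theta/2\pi)$ for which $\overline{W(g)}=W(g^*)$, where $g^*(\theta)=\overline{g(\theta+\pi)}$. In polar coordinates $(r,\vartheta)$ about a centre $z$,
\begin{equation}\label{partial}
\fl\phi=\sum_{m\in\mathbb{Z}}\xi_m(z)\,e_m,\qquad e_m=J_m(r)\rme^{\rmi m\vartheta},\qquad
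\xi_m(z)=W(\rmi^m\rme^{-\rmi m\theta}\rme^{\rmi k\cdot z}).
\end{equation}
The $\xi_m(z)$ are orthonormal. Let $V_N(z)$ be the space of real-valued linear combinations of those with $|m|\le N$. We will use the stationary phase formula (see \cite[\S10.19]{DLMF})
\begin{equation}\label{debye}
\fl J_m(r)=\frac{\sqrt{2/\pi}}{(r^2-m^2)^{1/4}}\left[\cos\left(\sqrt{r^2-m^2}-m\arccos\frac mr-\frac\pi4\right)+\Or\left(\frac1r\right)\right],
\end{equation}
which is uniform as long as $|m|/r$ stays bounded away from $1$ from below.

\textit{Fix $0<\varepsilon\le1/6$, let $L$ be large and let $N\le(1-3\varepsilon)L$. For every $\zeta\in V_N(z)$ there is a real linear combination $Y$ of the $X_v$ with $(1-3\varepsilon)L\le|v-z|\le L$ such that}
\begin{equation}\label{invert}
\av{(Y-\zeta)^2}\le CL^{-1/2}\av{\zeta^2}.
\end{equation}

To prove this, consider the annulus $(1-2\varepsilon)L\le r\le(1-\varepsilon)L$, on which the $e_m$ are orthogonal. For $|m|\le N$ the phase in (\ref{debye}) has the $r$-derivative $\sqrt{1-m^2/r^2}$, which is monotone and at least $c$. The squared cosine therefore averages to $1/2+\Or(1/L)$, and the squared norm of $e_m$ on the annulus is at least $cL$. It follows that $\zeta=\int w\phi$ for a real function $w$, supported in the annulus, with $\|w\|_2^2\le CL^{-1}\av{\zeta^2}$.

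Next we express $\phi$ through lattice data. Since $a<\pi$, the function $\hat\mu(k)=\int\rme^{\rmi k\cdot y}\mu(\rmd y)$ has no zero near the unit circle. Also, the translates of this circle by the dual lattice $(2\pi/a)\mathbb{Z}^2$ are disjoint. Choose a real Schwartz function $\Lambda$ whose Fourier transform equals $a^2/\hat\mu$ on the circle and is supported close to it. Poisson summation gives $\sum_v\Lambda(x-v)\hat\mu(k)\rme^{\rmi k\cdot v}=\rme^{\rmi k\cdot x}$ for $|k|=1$. Applying $W$, we get $\phi(x)=\sum_v\Lambda(x-v)(X_v-\omega_v)$. Hence
\begin{equation}
\zeta=\sum_vc_v(X_v-\omega_v),\qquad c_v=\int w(x)\Lambda(x-v)\,\rmd x,
\end{equation}
and $\sum_vc_v^2\le C\|w\|_2^2$ by the Cauchy--Schwarz inequality.

Let $Y=\sum c_vX_v$, summed over the permitted $v$. All other $v$ lie at distance at least $\varepsilon L$ from the annulus, so their $|c_v|$ sum to at most $CL^{-1}\|w\|_2$. For the permitted $v$, equation (\ref{split}) and the Schur test give
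\begin{equation}
\av{\Big(\sum c_v\omega_v\Big)^2}\le CL^{1/2}\sum c_v^2\le CL^{-1/2}\av{\zeta^2}.
\end{equation}
This proves (\ref{invert}).

Now keep $m$ fixed and let $L\to\infty$. Then (\ref{invert}) exhibits $\xi_m(z)$ as a mean square limit of functions of arbitrarily distant $\chi_v$. Thus \textit{the $\chi_v$ outside any bounded region almost surely determine the whole wave}, and with it every avoided intersection inside the region.

\section{Counting the partial waves shared by two discs}

We first show that a pattern reveals almost nothing beyond the low partial waves. This rests on the following stability estimate, proved in \ref{stable}.

\textit{Let $\psi$ be a random $C^2$ function, defined jointly with $\phi$, such that the mean square of $\|\phi-\psi\|_{C^2(\overline{Q}_v)}$ is at most $\delta^2\le1$. Then $(\chi_v,\tau_v)$ agrees with a function of $\psi$ outside an event of probability $C\delta^{1/10}$, and}
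\begin{equation}\label{stab}
H(\chi_v,\tau_v\,|\,\psi)\le C\delta^{1/20}.
\end{equation}

Take for $\psi$ the part $|m|\le N$ of (\ref{partial}), with $N\ge(1+\varepsilon)L$. Shifting the contour in Bessel's integral gives $|J_m(r)|\le\exp(r\sinh t-|m|t)$ for all $t\ge0$. Moreover $(\partial_1\pm\rmi\partial_2)e_m=\mp e_{m\pm1}$. With a small fixed $t$ it follows that, for $|m|>N$, the $C^2$ norm of $e_m$ on $r\le L+2a$ is at most $C\rme^{-c|m|}$. Summing over the cells, we find that the pattern $\mathcal{X}$ of the disc about $z$ agrees with a function of $V_N(z)$ outside an event of probability $C\rme^{-cL}$, and that
\begin{equation}\label{trunc}
H(\mathcal{X}\,|\,V_N(z))\le C\rme^{-cL}.
\end{equation}

It remains to compare $V_N(z)$ with $V_N(z')$. We choose axes with $z=0$ and $z'=(R,0)$; the lattice plays no role in this step. By (\ref{partial}),
\begin{equation}
A_{mn}=\av{\xi_m(z')\overline{\xi_n(z)}}=J_{n-m}(R),\qquad |m|,|n|\le N.
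\end{equation}
The singular values $\rho_1\ge\rho_2\ge\ldots$ of $A$ are the canonical correlations of the two spaces. That is, there are orthonormal bases $(\zeta_j)$ and $(\zeta_j')$ with $\av{\zeta_j\zeta_l'}=\rho_j\delta_{jl}$. The mutual information of the two spaces is therefore \cite{GY59}
\begin{equation}
G_N=-\frac12\sum_j\log(1-\rho_j^2).
\end{equation}
Using (\ref{debye}) if $N\le R/4$, and $\sum_\nu J_\nu(R)^2=1$ otherwise, we obtain
\begin{equation}\label{hs}
\sum_j\rho_j^2\le CN\min(1,N/R).
\end{equation}

Let $\lambda_0(s)\ge\lambda_1(s)\ge\ldots$ be the eigenvalues of $K_s$. Put $s_N=2N^2/(\pi R)$, and let $\bar\rho_1\ge\bar\rho_2\ge\ldots$ list each $\sqrt{\lambda_j(s_N)}$ twice. \textit{For integers $1\le N\le R/4$,}
\begin{equation}\label{spec}
\Big(\sum_j(\rho_j-\bar\rho_j)^2\Big)^{1/2}\le C\sqrt{s_N}\,(1+s_N)^2N^{-1/2}.
\end{equation}

For the proof let $\gamma=N^2/R=\pi s_N/2$. When $|\nu|\le2N$, the phase of $J_\nu(R)$ in (\ref{debye}) is $R-\pi/4-\nu\pi/2+\nu^2/(2R)+\Or(\nu^4/R^3)$. Consequently
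\begin{equation}\label{fresnel}
\fl\rmi^{n-m}A_{mn}=\frac1N\left[f\left(\frac mN,\frac nN\right)+(-1)^{n-m}\bar f\left(\frac mN,\frac nN\right)\right]+\Or\left(\frac{(1+\gamma)^2}{R^{3/2}}\right),
\end{equation}
where
\[
f(x,y)=\sqrt{\gamma/2\pi}\,\exp\left(\rmi(R-\pi/4)+\rmi\gamma(x-y)^2/2\right).
\]
The factor $\rmi^{n-m}$ does not affect the singular values. We make three changes to the matrix and record their sizes in Hilbert--Schmidt norm.
\begin{itemize}
\item We drop the error term in (\ref{fresnel}). This costs $C\sqrt\gamma(1+\gamma)^2/R$.
\item We delete the row and the column with index $N$. This costs $C\sqrt{\gamma/N}$.
\item We group the remaining indices in consecutive pairs, so that the matrix acts on $\mathbb{C}^2$-valued step functions on $[-1,1]$ with step $2/N$. We then replace the sampled values of $f$ by $f$ itself. This costs $C\gamma^{3/2}/N$.
\end{itemize}
The result is the integral operator with kernel $fP_++\bar fP_-$, where $P_\pm$ is the orthogonal projection onto $(1,\pm1)$. Its singular values are those of $f$, each taken twice. Up to unimodular factors, $f^*f$ has the kernel $\sin\gamma(x-y)/(\pi(x-y))$ on $[-1,1]$, which is $K_{s_N}$ after rescaling. Finally, the $\ell^2$ distance between the singular values of two operators is at most their Hilbert--Schmidt distance \cite{Mir60}. This proves (\ref{spec}).

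We need some known facts about $K_s$. Its eigenvalues are continuous in $s$, lie in $(0,1)$ and sum to $s$. As $s\to0$ the kernel tends to $1$, so $\lambda_0(s)\sim s$. The asymptotics of Fuchs \cite{Fuc64} for $1-\lambda_0$ and of Widom \cite{Wid94} for $E$ give
\begin{equation}\label{known}
\fl1-\lambda_0(s)\ge\rme^{-C(1+s)},\qquad F(s):=-\log E(s)\sim\pi^2s^2/8\quad(s\to\infty).
\end{equation}
The function $F$ is continuous, with $F(s)\ge s$ and $F(s)\sim s$ as $s\to0$. Hence $F(us)/F(s)\to1$ as $u\to1$, uniformly in $s$.

Suppose that $N\asymp L$ and $s=o(\log L)$. Then (\ref{spec}) and (\ref{known}) show that $1-\bar\rho_1^2$ and $1-\rho_1^2$ are at least $L^{-o(1)}$. They also show that $\sum_j|\rho_j^2-\bar\rho_j^2|\le s_NL^{-1/2+o(1)}$. The mean value theorem yields
\begin{equation}\label{gauss}
G_N=(1+o(1))F(s_N).
\end{equation}

\section{Evaluating the mutual information}

Let $\mathcal{X},\mathcal{X}'$ be the two patterns. For any random vectors $U,U'$ the chain rule gives
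\begin{equation}\label{up}
I\le I(U;U')+H(\mathcal{X}|U)+H(\mathcal{X}'|U').
\end{equation}
We also need an inequality in the other direction. Let $\zeta$ be a standard Gaussian vector in $\mathbb{R}^p$. Let $Y$ and $Y'$ be $\mathbb{R}^p$-valued functions of $\mathcal{X}$ and $\mathcal{X}'$ respectively, with $\av{(Y_j-\zeta_j)^2}\le\eta^2$ for all $j$. Then
\begin{equation}\label{low}
I\ge-\frac12\sum_{j=1}^p\log\left(2\av{(Y_j-Y_j')^2}+2\eta^2\right).
\end{equation}

To see this, add independent Gaussian noise of variance $\eta^2$ to each $Y_j$ and call the result $\tilde Y$. Write $h$ for differential entropy. A Gaussian maximizes $h$ at a given second moment, so
\[
I(\tilde Y;\zeta)\ge h(\zeta)-h(\zeta-\tilde Y)\ge-\frac p2\log(2\eta^2).
\]
Also $h(\tilde Y|\zeta)\ge(p/2)\log(2\pi\rme\eta^2)$, the entropy of the noise. Adding the two bounds gives $h(\tilde Y)\ge(p/2)\log(\pi\rme)$. On the other hand,
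\[
h(\tilde Y|Y')\le h(\tilde Y-Y')\le\frac12\sum_j\log\left(2\pi\rme\left[\av{(Y_j-Y_j')^2}+\eta^2\right]\right).
\]
Since $I\ge h(\tilde Y)-h(\tilde Y|Y')$, equation (\ref{low}) follows.

\subsection*{The range $s=o(\log L)$}

Take $N=\lceil(1+\varepsilon)L\rceil$. Equations (\ref{trunc}), (\ref{gauss}) and (\ref{up}) give $I\le(1+o(1))F(s_N)+C\rme^{-cL}$. The last term is $o(s)$ because $\log R=o(L)$. Letting $\varepsilon\to0$ proves the upper bound in (\ref{main}).

For the lower bound take $N=\lfloor(1-3\varepsilon)L\rfloor$. It suffices to show that $I\ge(1-o(1))F(s_N)$. Let $Y_j,Y_j'$ be the approximations (\ref{invert}) of the canonical variables $\zeta_j,\zeta_j'$. Their mean square errors are at most $\eta^2=CL^{-1/2}$. After passing to a subsequence, one of three cases occurs.

Suppose first that $s$ has a finite positive limit. For fixed $p$, the vector $(Y_j,Y_j')_{j\le p}$ converges in law to $p$ independent Gaussian pairs with correlations $\lim\bar\rho_j$. Relative entropy is lower semicontinuous under weak convergence \cite[Lemma 1.4.3]{DE97}. Hence $\liminf I\ge-\frac12\sum_{j\le p}\log(1-\lim\bar\rho_j^2)$, and we let $p\to\infty$.

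Suppose next that $s\to\infty$. We apply (\ref{low}) to the indices with $\rho_j^2\ge1/2$. By (\ref{hs}) there are at most $Cs$ of them, and the other indices contribute at most $Cs$ to $G_N$. Since $1-\rho_j^2\ge L^{-o(1)}\gg\eta^2$, we have
\[
\av{(Y_j-Y_j')^2}+\eta^2\le4(1-\rho_j)+9\eta^2\le C(1-\rho_j^2).
\]
Therefore $I\ge G_N-Cs$. This is enough, by (\ref{known}) and (\ref{gauss}).

Suppose finally that $s\to0$. Then $\rho_1$ and $\rho_2$ are asymptotic to $\sqrt{s_N}$, by (\ref{spec}). For $j=1,2$ let $Z_j,Z_j'$ be $Y_j,Y_j'$ clipped to a fixed interval $[-T,T]$. They are odd in $\phi$ and so have mean zero. Let $d_T$ be the root mean square error made by clipping a standard Gaussian in this way.

Outside an event of probability $C\rme^{-cL}$, the variable $Z_j$ equals a function $\tilde Z_j$ of $V_{2L}(z)$ with $|\tilde Z_j|\le T$. We have $\|\tilde Z_j-\zeta_j\|_2\le d_T+o(1)$, and likewise in the second disc. The correlation coefficient of any two square-integrable functions of $V_{2L}(z)$ and $V_{2L}(z')$ is bounded by the largest canonical correlation \cite[Theorem 10.11]{Jan97}. By (\ref{hs}) this is at most $C\sqrt s$. We apply the bound to the last two terms of
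\[
\fl\mathrm{Cov}(\tilde Z_j,\tilde Z_j')=\rho_j+\mathrm{Cov}(\tilde Z_j-\zeta_j,\tilde Z_j')+\mathrm{Cov}(\zeta_j,\tilde Z_j'-\zeta_j').
\]
Since $\rme^{-cL}=o(s)$, we obtain $\av{Z_jZ_j'}\ge(1-Cd_T-o(1))\sqrt{s_N}$.

Now put $g=\sqrt{s_N}\,(Z_1Z_1'+Z_2Z_2')$, and let $\av{\ldots}_0$ be the average with the two patterns made independent. Then $\av{g}_0=0$ and $\sup|g|\to0$. Also $\av{g^2}_0\le(2+o(1))s_N$, because $\av{Z_1Z_2}\to0$. The variational formula for relative entropy \cite[Lemma 1.4.3]{DE97} gives
\[
I\ge\av{g}-\log\av{\rme^g}_0\ge(1-Cd_T-o(1))s_N.
\]
Letting $T\to\infty$ completes the proof of (\ref{main}).

\subsection*{Larger $s$, and the entropy}

For the upper bounds put $N=\lceil2L\rceil$ and $\delta=L^{-50}$. Let $u,u'$ be the standard Gaussian coordinate vectors of $V_N(z)$ and $V_N(z')$ in the bases given by real and imaginary parts of the $\xi_m$. Set $U=\sqrt{1-\delta^2}\,u+\delta\tilde u$ with an independent standard Gaussian vector $\tilde u$. Define $U'$ in the same way, with fresh noise.

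Each $e_m$ has bounded $C^2$ norm. So on every cell of the disc, the wave with coordinates $U$ differs from $\phi$ by at most $CL\delta$ in root mean square $C^2$ norm. By (\ref{stab}), $H(\mathcal{X}|U)\le CL^2(L\delta)^{1/20}=o(1)$, and the same holds in the second disc. By convexity in $\rho_j^2$,
\[
I(U;U')=-\frac12\sum_j\log\left(1-(1-\delta^2)^2\rho_j^2\right)\le\log(1/\delta)\sum_j\rho_j^2.
\]
Together with (\ref{hs}) and (\ref{up}) this proves the upper bound in (\ref{large}). The argument also applies when $z=z'$. In that case $I=H$, and we get the upper bound in (\ref{entropy}).

For the lower bounds take $N=\lfloor L/2\rfloor$. Apply (\ref{low}) with $z=z'$ and $Y'=Y$ to an orthonormal basis of $V_N(z)$. This gives $H\ge cL\log L$.

Next let $b\log L\le s\le L^{1/10}$. The function $-\log(1-\lambda)/\lambda$ is increasing, and the $\lambda_j(s_N)$ sum to $s_N$. Hence the eigenvalues with $1-\lambda_j>\rme^{-s_N/2}$ contribute at most $(1/2+o(1))s_N^2$ to $F(s_N)$. By (\ref{known}), the total is $(\pi^2/8+o(1))s_N^2$, and each eigenvalue contributes at most $Cs_N$. So at least $cs$ eigenvalues satisfy $1-\lambda_j\le\rme^{-s_N/2}$. The right side of (\ref{spec}) is at most $CL^{-1/4}$ in this range. Thus at least $cs$ indices have $1-\rho_j\le L^{-c}$, and (\ref{low}) gives $I\ge cs\log L$.

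For $s\ge L^{1/10}$ we construct beams that pass through both discs. Let $\theta_0=L/(8R)\le1/16$. Choose a smooth real function $\beta$, supported in $[-1,1]$, with $\sum_n\beta(t+n)^2=1$. The functions
\begin{equation}\label{beam}
g_j(\theta)=\sqrt{2\pi/\theta_0}\;\beta(\theta/\theta_0)\,\rme^{2\pi\rmi j\theta/\theta_0},\qquad |j|\le s/256,
\end{equation}
are orthonormal, and their supports are disjoint from those of the $g_j^*$. The variables $\zeta_j=\sqrt2\,\mathrm{Re}\,W(g_j)$ are therefore independent standard Gaussians.

In the variable $t=\theta/\theta_0$, the coefficient of $W(g_j)$ on $\xi_m(z)$ or $\xi_m(z')$ is an oscillatory integral with phase
\[
\Phi(t)=2\pi jt+m\theta_0t-d\cos(\theta_0t),\qquad d=0\textrm{ or }R.
\]
We have $2\pi|j|\le\theta_0L/8$ and $R\theta_0=L/8$. So for $|m|>L/2$ and $|t|\le1$, $|\Phi'|\ge\theta_0|m|/2$ and $|\Phi''|\le\theta_0|m|$. One integration by parts bounds the coefficient by $C\theta_0^{-1/2}/|m|$. The squares of these bounds sum to at most $C/(\theta_0L)\le C/s$.

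Each $\zeta_j$ is thus within mean square distance $C/s$ of both $V_N(z)$ and $V_N(z')$. By (\ref{invert}) and $s\le L$, each pattern determines $\zeta_j$ with mean square error at most $Cs^{-1/2}$. Equation (\ref{low}) gives $I\ge cs\log s\ge c's\log L$. This completes the proof of (\ref{large}).

\subsection*{The scale of independence}

If $L^2/R\to0$, then (\ref{main}) and Pinsker's inequality bound the total variation distance between the joint law of the patterns and the product of their laws by
\begin{equation}
\sqrt{I/2}=(1+o(1))\,L/\sqrt{\pi R}.
\end{equation}
If $L^2/R$ does not tend to zero, pass to a subsequence on which $s$ tends to a positive limit or to infinity. In the first case take the approximations of the first canonical pair. In the second take the two approximations of the beam $j=0$ in (\ref{beam}). Either way we obtain functions of the two patterns that converge to a Gaussian pair with nonzero correlation. The total variation distance therefore does not tend to zero.

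\section{Conclusion}

The two-point correlation found in \cite{Fol03} is enough to recover the wave from its avoided intersections. For this reason its amplitude drops out of (\ref{main}), and the dependence between distant patterns is governed by the Fresnel number alone. The independence assumed in \cite{Bog02} holds between two large regions exactly when their size is small compared with the square root of their distance. At that scale the sine-kernel determinant measures its failure.

Two questions remain open. We have found only the order of magnitude in (\ref{large}) and (\ref{entropy}), and not the leading constants. We have also not decided the universality class. Our lower bounds use the positions of the avoided intersections on the scale of the wavelength, and macroscopic crossing events may well be insensitive to this information, as argued in \cite{Bog07}.

\appendix

\section{Calculation of the averages behind equation (\ref{split})}\label{average}

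As in \cite{Fol03}, we use the independent standard Gaussian variables
\[
\fl u_0=\phi,\quad(u_1,u_2)=\sqrt2\,\nabla\phi,\quad u_3=\sqrt8\,\partial_1\partial_2\phi,\quad u_4=\sqrt2\,(\partial_1^2-\partial_2^2)\phi.
\]
The Helmholtz equation gives $-\det(\partial_i\partial_j\phi)=(u_3^2+u_4^2-2u_0^2)/8$. Let $P$ be the standard Gaussian density on $\mathbb{R}^5$. The Kac--Rice weight of a signed saddle \cite[Chapter 6]{AW09} is the measure
\begin{equation}
\fl\nu(\rmd u)=\frac14\,\sign(u_0)\,(u_3^2+u_4^2-2u_0^2)_+\,\delta(u_1)\delta(u_2)\,P(u)\,\rmd u.
\end{equation}
It is odd under $u\to-u$, and $\int u_i\,\nu(\rmd u)=0$ for $i\ne0$. The sum $u_3^2+u_4^2$ is exponential with mean $2$, so averaging $(u_3^2+u_4^2-2u_0^2)_+$ over it gives $2\rme^{-u_0^2}$. Hence
\begin{equation}
\int u_0\,\nu(\rmd u)=\frac1{4\pi}\av{|u_0|\rme^{-u_0^2}}=\frac1{6\pi\sqrt{2\pi}}=\kappa.
\end{equation}
The conditional mean of $\phi(y)$ given $u(x)$ is linear in $u(x)$. The Kac--Rice formula therefore yields the exact identity
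\begin{equation}\label{cross}
\av{\chi_v\phi(y)}=\kappa\int_{Q_v}J_0(|x-y|)\,\rmd x.
\end{equation}

Let $B$ be the cross-covariance matrix of $u(x)$ and $u(y)$. Its entries are derivatives of $J_0(|x-y|)$, so they are $\Or(|x-y|^{-1/2})$. Let $P_B$ be the joint density of the two vectors. For distant cells, $\av{\chi_v\chi_{v'}}$ is the integral over $Q_v\times Q_{v'}$ of
\[
\int\!\!\!\int\frac{P_B(u,u')}{P(u)P(u')}\,\nu(\rmd u)\,\nu(\rmd u').
\]
By dominated convergence this is a smooth function of $B$ near zero. The substitution $u'\to-u'$ shows that it is odd in $B$. Its linear term is $\int\!\!\int u^TBu'\,\nu(\rmd u)\nu(\rmd u')=\kappa^2B_{00}$. It therefore equals
\begin{equation}\label{two}
\kappa^2J_0(|x-y|)+\Or(|x-y|^{-3/2}).
\end{equation}
By (\ref{cross}), subtracting the linear part of $\chi_v$ removes exactly the first term of (\ref{two}). For nearby cells we only need $\av{\chi_v^2}<\infty$. This holds because the number of critical points in a small disc has a finite second moment \cite{BCW19}. Equation (\ref{split}) follows.

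The same calculation gives the density of saddles, $|\nu|(\mathbb{R}^5)=1/(4\sqrt3\,\pi)$. In \cite{Fol03}, $\kappa^2$ is compared with $2/\pi$ times the square of this density. That product equals $1/(24\pi^3)$, so the ratio is $3$ rather than the value of about $1895$ quoted there.

\section{Proof of the stability estimate (\ref{stab})}\label{stable}

We may assume that $\delta$ is small. Let $Q=\overline Q_v$, and put $\eta=\delta^{1/2}$ and $M=\delta^{-1/20}$. By Chebyshev's inequality, outside an event of probability $C\delta^{1/10}$ we have $\|\phi-\psi\|_{C^2(Q)}\le\delta^{3/4}$, and the $C^3$ norm of $\phi$ on the unit neighbourhood of $Q$ is at most $M$.

Follow the path $\phi_t=\phi+t(\psi-\phi)$ for $0\le t\le1$. By the implicit function theorem, the record $(\chi_v,\tau_v)$ of $\phi_t$ is constant unless one of the following occurs for some $t$ and some $x\in Q$:
\begin{enumerate}
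\item $\nabla\phi_t(x)=0$, and one of $\phi_t(x)$, $\det(\partial_i\partial_j\phi_t(x))$ and $\mathrm{dist}(x,\partial Q)$ vanishes;
\item $x$ lies on a side of $Q$, and $\phi_t$ and its derivative along that side vanish at $x$;
\item $x$ is a corner of $Q$ and $\phi_t(x)=0$.
\end{enumerate}
In each case the same quantities for $\phi$ are at most $CM\delta^{3/4}\le C\eta$ in absolute value at $x$.

In case (i) they remain at most $C\eta$ on the disc of radius $\eta/M^2$ about $x$. The set of points near $Q$ where this happens has mean area at most $C\eta^3$. Indeed, $\nabla\phi$ is independent of $(u_0,u_3,u_4)$, the variables $u_0$ and $u_3^2+u_4^2-2u_0^2$ have bounded densities, and the strip along $\partial Q$ has area $\Or(\eta)$. By Markov's inequality, case (i) has probability at most $C\eta M^4$.

In case (ii) the bounds persist on a segment of length $\eta/M$, while the mean length of the corresponding set is at most $C\eta^2$. This case has probability at most $C\eta M$. Case (iii) has probability at most $C\eta$. Altogether, the records of $\phi$ and $\psi$ agree outside an event $\mathcal{B}$ of probability $q\le C\delta^{1/10}$.

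Let $n$ be the number of saddles of $\phi$ in $Q$ plus the number of its zeros on $\partial Q$. Then $\av{n^2}<\infty$, by \cite{BCW19} and the finiteness of moments for zeros of smooth stationary processes \cite[Chapter 3]{AW09}. The pairings are non-crossing, so for given $n$ the record takes at most $C^{n+1}$ values. Its entropy conditional on $\mathcal{B}$ is therefore at most $C(1+\av{n\,|\,\mathcal{B}})$. Revealing first whether $\mathcal{B}$ occurs, we obtain
\[
\fl H(\chi_v,\tau_v\,|\,\psi)\le-q\log q-(1-q)\log(1-q)+C\av{(1+n)1_{\mathcal{B}}}\le C\sqrt q.
\]
This is (\ref{stab}).

\end{document}
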